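# Rokhlin dimension with commuting towers: a short proof of the permanence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gardella, Hirshberg and Santiago on fixed point algebras and crossed products of compact group actions with finite Rokhlin dimension with commuting towers. The theory of continuous fields is replaced by the coordinates of the join of copies of the group. For the UCT, the classification of Kirchberg algebras is replaced by an Eilenberg swindle, which also removes the nuclearity assumption.

## Introduction

This paper gives a simpler proof of the permanence theorem [GHS, Theorem D]. Rokhlin dimension was introduced by Hirshberg, Winter and Zacharias [HWZ] and extended to compact groups by Gardella [G1]. It is a noncommutative form of freeness, and the theorem says that its version with commuting towers preserves many of the properties used in classification. We prove it in the following form.

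**Theorem A.** *Let $G$ be a second countable compact group, let $A$ be a $C^*$-algebra, and let $\alpha\colon G\to\mathrm{Aut}(A)$ be an action with $\dim^{\mathrm c}_{\mathrm{Rok}}(\alpha)\le d<\infty$. Let $C$ be either $A^\alpha$ or $A\rtimes_\alpha G$.*

1. *If $A$ is separable and satisfies the UCT, then so does $C$. If $A$ is nuclear, then so is $C$.*
2. *If $K_*(A)$ is trivial, uniquely $n$-divisible, or rational, then so is $K_*(C)$.*
3. *If $A$ is separable and absorbs a strongly self-absorbing algebra $\mathcal D$, then so does $C$.*
4. *If $A$ is separable and stable, then so is $C$.*
5. *We have $\dim_{\mathrm{nuc}}(A^\alpha)=\dim_{\mathrm{nuc}}(A\rtimes_\alpha G)\le(d+1)(\dim_{\mathrm{nuc}}(A)+1)-1$, and likewise for decomposition rank.*
6. *If $\dim G<\infty$, then $\mathrm{sr}(C)\le \mathrm{sr}(A)+d(\dim G+1)$ and $\mathrm{RR}(C)\le\mathrm{RR}(A)+d(\dim G+1)$.*
7. *Suppose that $d\le1$ and that $A$ has no $K_1$-obstructions, that is, $\mathrm{sr}(A)=1$ and $K_1(I)=0$ for every ideal $I$. If $\mathrm{Cu}(A)$ is almost unperforated, then so is $\mathrm{Cu}(C)$.*

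In [GHS], the group is finite dimensional throughout, the UCT statement assumes nuclearity, and (2) assumes both nuclearity and the UCT. The bounds in (6) appear there with $(d+1)(\dim G+1)-1$ in place of $d(\dim G+1)$.

The original proof uses the join $X$ of $d+1$ copies of $G$ and an approximate left inverse for the inclusion $A\subseteq C(X,A)$. We keep this starting point, which goes back to [HP] and [G1]. That proof then passes to a continuous field over $X/G$ and applies a separate theorem on fields for each property, including those of Hirshberg, Rørdam and Winter [HRW] and of Dadarlat [D]. To carry the UCT back from the field, it passes to Kirchberg algebras and uses their classification and weak semiprojectivity, as do [G3] and [BS].

We simplify both steps. First, $X$ is covered by $d+1$ sets on which the action is a product. The algebra of equivariant functions $X\to A$ is therefore an iterated extension of algebras $C_0(U,A)$, and useful elements of it can be written down explicitly. No theorem on fields is needed.

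Second, the UCT comes back by a swindle which uses only the six-term exact sequence and countable additivity of $KK$. The point is to use $X\times X$ to compare the approximate left inverse with its own shift. We know of no earlier use of this argument. The closest result is Szabó's [Sz], which also avoids nuclearity but assumes the continuous Rokhlin property.

The estimates in (5) are due to [HWZ] and [G2], where commuting towers are not required. The argument for (4) is in the spirit of the one for flows in [HSWW].

Part (7) needs a comment. Its proof in [GHS] applies a theorem of [ABP] on fields over one-dimensional spaces. For $d=1$, however, $X/G$ is the suspension of $G$, so that proof covers only $\dim G=0$. We treat this case directly. We then supply the remaining case using three recent theorems on pure $C^*$-algebras, which are used nowhere else. A related pureness result, for Lie groups acting on simple unital algebras, is in [ABMPS].

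Remarks 3.7 and 4.5 discuss two side assertions of [GHS] that are not part of Theorem D. Numbered references to [GHS] follow the arXiv version.

## 1. The join and approximate retractions

We abbreviate "completely positive contractive" to "cpc", and write $P^+$ for $P$ with a new unit adjoined. Let $\ell^\infty_\alpha$ be the algebra of bounded sequences in $A$ on which $G$ acts continuously, and let $A_{\infty,\alpha}$ be its image in $A_\infty=\ell^\infty(A)/c_0(A)$. For a $\sigma$-unital invariant subalgebra $D\subseteq A$, let $F_\alpha(D,A)$ be the quotient of $A_{\infty,\alpha}\cap D'$ by the annihilator of $D$.

**Definition 1.1.** We have $\dim^{\mathrm c}_{\mathrm{Rok}}(\alpha)\le d$ if for every such $D$ there are equivariant cpc order zero maps $\varphi_0,\dots,\varphi_d\colon C(G)\to F_\alpha(D,A)$ with commuting ranges and $\sum_j\varphi_j(1)=1$.

Write $tg$ for the points of the cone $([0,1]\times G)/(\{0\}\times G)$. The join
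$$X=\Big\{(t_0g_0,\dots,t_dg_d):\ \sum_j t_j=1\Big\}$$
is a compact metrizable space on which $G$ acts freely by left translation.

For a compact $G$-space $Z$, give $C(Z,A)$ the action $\gamma_g(f)(z)=\alpha_g(f(g^{-1}z))$. Its fixed point algebra $B(Z)$ consists of the equivariant functions. We identify $A$ with the constant functions, so that $A^\alpha\subseteq B(Z)$.

**Proposition 1.2.** *If $\dim^{\mathrm c}_{\mathrm{Rok}}(\alpha)\le d$, then there is a net of equivariant cpc maps $\rho_\nu\colon C(X,A)\to A$ such that*
$$\|\rho_\nu(ff')-\rho_\nu(f)\rho_\nu(f')\|\to0\quad\text{and}\quad\|\rho_\nu(a)-a\|\to0$$
*for all $f,f'\in C(X,A)$ and $a\in A$. If $A$ is separable, the net can be taken to be a sequence.*

*Proof.* Fix $\varepsilon>0$ and a finite set $S$ of contractions in $C(X,A)$. The union $K$ of the orbits of the elements of $S\cup S\cdot S$ is compact. Hence $K\subseteq C(X,D)$ for some separable invariant subalgebra $D\subseteq A$.

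Choose $\varphi_0,\dots,\varphi_d$ for $D$. Their ranges generate a unital commutative invariant algebra $C(Z)$. By the structure theorem for order zero maps [WZ1], each $\varphi_j$ corresponds to an equivariant homomorphism $C_0((0,1]\times G)\to C(Z)$. This is the same as an equivariant map from $Z$ to the cone over $G$, with height function $\varphi_j(1)$. The heights add up to $1$, so we obtain an equivariant map $Z\to X$, and thus a unital equivariant homomorphism $\varphi\colon C(X)\to F_\alpha(D,A)$. The formula $\theta(q\otimes a)=\varphi(q)a$ defines an equivariant homomorphism $\theta\colon C(X,D)\to A_{\infty,\alpha}$ which is the identity on $D$.

Choose a partition of unity $q_1,\dots,q_m$ on $X$ and points $x_i\in X$ such that $\|f-\sum_i q_i\otimes f(x_i)\|\le\varepsilon$ for all $f\in K$. Lift the contractive column $(\varphi(q_i^{1/2}))_i$ to a contractive column $(k_i)_i$ over $\ell^\infty_\alpha$ whose entries commute with $D$ modulo $c_0(A)$. Then
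$$R(f)=\sum_i k_i^*f(x_i)k_i$$
defines a cpc map $C(X,A)\to\ell^\infty_\alpha$. For $f\in K$, the class of $R(f)$ is $\theta(\sum_iq_i\otimes f(x_i))$, which is within $\varepsilon$ of $\theta(f)$.

Replace $R$ by its equivariant average $\int_G\alpha_g\circ R\circ\gamma_g^{-1}\,dg$. The last estimate survives, because $K$ is invariant and $\theta$ is equivariant. A sufficiently late coordinate of $R$ is now an equivariant cpc map which, up to $4\varepsilon$, is multiplicative on $S$ and fixes $S\cap A$. Index these maps by $(S,\varepsilon)$. ∎

We call such a net an *approximate retraction*. It is the only consequence of Definition 1.1 that we use. Its convergence is uniform on compact sets, and it remains an approximate retraction after tensoring with the identity of a nuclear $G$-algebra.

**Lemma 1.3.** *Let $Z$ be $X$ or $X\times X$. There are closed sets $Y_0,\dots,Y_d\subseteq Z$ with the following properties.*

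*(a) The restriction maps $B(Z)\to C(Y_j,A)$ are surjective, and their kernels have zero intersection. If $Z=X$, then $\dim Y_j\le d(\dim G+1)$.*

*(b) There are ideals $B(Z)=I_0\supseteq\dots\supseteq I_{d+1}=0$, relatively open sets $U_j\subseteq Y_j$, and semisplit extensions*
$$0\to I_{j+1}\to I_j\to C_0(U_j,A)\to0.$$

*Proof.* Use the coordinates $t_j,g_j$ of the first factor of $Z$, and set
$$Z_j=\{t_j\ge 1/(d+1)\},\qquad Y_j=\{z\in Z_j: g_j=1\}.$$
The sets $Z_j$ cover $Z$. The action gives a homeomorphism $G\times Y_j\to Z_j$, so $B(Z_j)\cong C(Y_j,A)$. If $Z=X$, forgetting the $j$-th coordinate embeds $Y_j$ in a product of $d$ cones over $G$, which gives the dimension bound.

For a closed invariant set $W\subseteq Z$, the restriction $B(Z)\to B(W)$ has a cpc section: take a cpc section of $C(Z)\to C(W)$, tensor it with $\mathrm{id}_A$, and average over $G$. This proves (a).

For (b), set $W_j=\bigcup_{i<j}Z_i$ and $U_j=Y_j\setminus W_j$, and let $I_j$ consist of the functions vanishing on $W_j$. The functions in $B(W_{j+1})$ vanishing on $W_j$ form a copy of $C_0(U_j,A)$, and the section for $W_{j+1}$ maps them into $I_j$. ∎

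From now on, **we write $C=A^\alpha$ and $B=B(X)$**. By equivariance, $\rho_\nu$ maps $B$ into $C$.

It suffices to treat this algebra $C$. Indeed, with $\lambda$ the regular representation,
$$A\rtimes_\alpha G\cong\big(A\otimes\mathcal K(L^2(G))\big)^{\alpha\otimes\mathrm{Ad}\lambda},$$
and $\rho_\nu\otimes\mathrm{id}$ is an approximate retraction for $\alpha\otimes\mathrm{Ad}\lambda$. Tensoring with $\mathcal K(L^2(G))$ preserves each hypothesis in Theorem A and increases none of the dimensions and ranks. This is standard, except perhaps for real rank, which is Lemma 3.6. The equalities in (5) are proved in Proposition 3.4.

## 2. The UCT and $K$-theory

We use three facts from [B, 23.10.5, 19.5.7, 19.7.1], all for separable algebras.

- An algebra $P$ satisfies the UCT if and only if it is $KK$-equivalent to a commutative algebra, if and only if $KK(P,N)=0$ whenever $K_*(N)=0$.
- Semisplit extensions induce six-term exact sequences for $KK(-,N)$.
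- Restriction to the summands is an isomorphism $KK(c_0(P),N)\cong\prod_nKK(P,N)$.

**Theorem 2.1.** *If $A$ is separable and satisfies the UCT, then so does $C$.*

*Proof.* Let $N$ be separable with $K_*(N)=0$, and put $B'=B(X\times X)$. Each $C_0(U_j,A)$ is $KK$-equivalent to a commutative algebra, so Lemma 1.3(b) gives
$$KK_*(B,N)=KK_*(B',N)=0.\tag{2.1}$$

Let $(\rho_n)$ be an approximate retraction. Define $\widehat\rho_n\colon C(X\times X,A)\to C(X,A)$ by $\widehat\rho_n(F)(x)=\rho_n(F(x,\cdot))$. These maps are equivariant, cpc and asymptotically multiplicative.

Fix increasing finite sets $S_n\subseteq C(X\times X,A)$ and $T_n\subseteq C(X,A)$ with dense unions. Passing recursively to a subsequence, we may assume that, up to $1/n$, the map $\rho_{n+1}$ is multiplicative on $\widehat\rho_n(S_n)$ and fixes the elements of $\rho_n(T_n)$. Then the maps $\psi_n=\rho_{n+1}\circ\widehat\rho_n$ are asymptotically multiplicative and send $B'$ into $C$.

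For $f\in B$, put $f^{(1)}(x,x')=f(x)$ and $f^{(2)}(x,x')=f(x')$. Since $\widehat\rho_n(f^{(1)})\to f$ and $\widehat\rho_n(f^{(2)})=\rho_n(f)$, we get
$$\psi_n(f^{(1)})-\rho_{n+1}(f)\to0,\qquad\psi_n(f^{(2)})-\rho_n(f)\to0.\tag{2.2}$$

Consider the separable $C^*$-algebras
$$E=\{(f,(c_n))\in B\oplus\ell^\infty(C): c_n-\rho_n(f)\to0\},$$
$$E'=\{(F,(c_n))\in B'\oplus\ell^\infty(C): c_n-\psi_n(F)\to0\}.$$
They are extensions of $B$ and $B'$ by the ideal $c_0(C)$, with cpc sections given by $(\rho_n)$ and $(\psi_n)$. By (2.1), restriction to the summands of $c_0(C)$ gives isomorphisms
$$r\colon KK(E,N)\to\prod_{n\ge1}KK(C,N),\qquad r'\colon KK(E',N)\to\prod_{n\ge1}KK(C,N).$$
By (2.2), there are homomorphisms $u,v\colon E\to E'$ given by
$$u(f,(c_n))=(f^{(2)},(c_1,c_2,\dots)),\qquad v(f,(c_n))=(f^{(1)},(c_2,c_3,\dots)).$$
Define also $\iota\colon C\to E$ by $\iota(c)=(c,(c,c,\dots))$, and $p\colon E\to C$ by $p(f,(c_n))=c_1$. Then $u\iota=v\iota$ and $p\iota=\mathrm{id}_C$.

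Given $\xi\in KK(C,N)$, choose $\eta\in KK(E',N)$ with $r'(\eta)=(\xi,\xi,\dots)$. Then
$$r(u^*\eta)=(\xi,\xi,\xi,\dots),\quad r(v^*\eta)=(0,\xi,\xi,\dots),\quad r(p^*\xi)=(\xi,0,0,\dots).$$
Hence $p^*\xi=u^*\eta-v^*\eta$. Applying $\iota^*$ gives $\xi=0$. ∎

Nuclearity passes to $C$ because averaging over $G$ is a conditional expectation $A\to C$. This proves (1). The next result proves (2), with $n=0$ corresponding to trivial $K$-theory.

**Proposition 2.2.** *Let $n\ge0$. If multiplication by $n$ is bijective on $K_*(A)$, then it is bijective on $K_*(C)$.*

*Proof.* By the Künneth theorem [B, 23.1.3], $K_*(C_0(U_j,A))$ is an extension of $\mathrm{Tor}(K^*(U_j),K_*(A))$ by $K^*(U_j)\otimes K_*(A)$. Multiplication by $n$ is bijective on both groups. By Lemma 1.3(b) and the five lemma, it is bijective on $K_*(B)$.

Suppose that $\kappa\in K_0(C)$ maps into $mK_0(B)$ for some $m\ge0$. This is witnessed by finitely many projections and a partial isometry in matrices over $B^+$. Apply the unital extension of $\rho_\nu$ to them. For large $\nu$, the results can be perturbed to projections and a partial isometry over $C^+$ which show that $\kappa\in mK_0(C)$. The same holds for $K_1$, by suspension.

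Taking $m=0$ shows that $K_*(C)\to K_*(B)$ is injective. Taking $m=n$ shows that $K_*(C)=nK_*(C)$. ∎

## 3. Absorption, dimensions and ranks

Let $\mathcal D$ be strongly self-absorbing. Among separable algebras, $\mathcal D$-absorption passes to extensions [TW, Theorem 4.3]. Moreover, a separable algebra $P$ absorbs $\mathcal D$ if and only if some homomorphism $P\otimes\mathcal D\to P_\infty$ sends $a\otimes1$ to $a$ for all $a\in P$ [TW, Theorem 2.3]. The $K_1$-injectivity assumed in [TW] is automatic [W].

**Proposition 3.1.** *If $A$ is separable and $\mathcal D$-absorbing, then so is $C$.*

*Proof.* By Lemma 1.3(b), $B$ absorbs $\mathcal D$. Since $\mathcal D\cong\mathcal D^{\otimes\infty}$, there are homomorphisms $\mu_k\colon B\otimes\mathcal D\to B$ with $\mu_k(f\otimes1)\to f$ for all $f\in B$. If $n(k)$ grows fast enough, the maps $\rho_{n(k)}\circ\mu_k$ induce the required homomorphism $C\otimes\mathcal D\to C_\infty$. ∎

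The next three results use one formula. For $y\in A$ and $0\le j\le d$, define $y^{[j]}\in B$ by
$$y^{[j]}(t_0g_0,\dots,t_dg_d)=t_j^{1/2}\,\alpha_{g_j}(y).$$

**Proposition 3.2.** *If $A$ is separable and stable, then so is $C$.*

*Proof.* By [HR, Theorem 2.1 and Proposition 2.2], it suffices to find, for each $a\in C_+$, an element $z\in C$ with $\|z^*z-a\|$ and $\|z^*a\|$ arbitrarily small.

Since $A$ is stable, there are isometries $s_n\in M(A)$ with $s_n^*y\to0$ for all $y\in A$, uniformly on compact sets. Given $\varepsilon>0$, we can therefore choose $y_j=s_{n_j}a^{1/2}$, successively for $j=0,\dots,d$, such that
$$\|y_j^*a\|<\varepsilon\quad\text{and}\quad\|y_j^*\alpha_g(y_i)\|<\varepsilon\qquad(i<j,\ g\in G).$$
Put $f=\sum_jy_j^{[j]}$. The diagonal terms of $f^*f$ add up to $a$, so both $\|f^*f-a\|$ and $\|f^*a\|$ are at most $(d+1)\varepsilon$. Take $z=\rho_\nu(f)$ for large $\nu$. ∎

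**Proposition 3.3.** *We have $\dim_{\mathrm{nuc}}(C)+1\le(d+1)(\dim_{\mathrm{nuc}}(A)+1)$, and likewise for decomposition rank.*

*Proof.* Let $n=\dim_{\mathrm{nuc}}(A)<\infty$, let $S\subseteq C$ be finite, and let $\varepsilon>0$. Choose a finite dimensional algebra $F$, a cpc map $\psi\colon A\to F$, and a map $\theta\colon F\to A$ which is a sum of $n+1$ cpc order zero maps on complementary summands, such that $\|\theta\psi(c)-c\|<\varepsilon$ for $c\in S$. Define $\Theta\colon F^{\oplus(d+1)}\to B$ by
$$\Theta(b_0,\dots,b_d)(t_0g_0,\dots,t_dg_d)=\sum_jt_j\,\alpha_{g_j}(\theta(b_j)).$$
This is a sum of $(d+1)(n+1)$ cpc order zero maps on complementary summands, and it is contractive if $\theta$ is. Since $c\in S$ is invariant, $\|\Theta(\psi(c),\dots,\psi(c))-c\|<\varepsilon$.

Now compose with $\rho_\nu$. A cpc map on a finite dimensional algebra which is almost of order zero is close to a cpc order zero map [KW, Section 2]. So for large $\nu$, a small perturbation of $\rho_\nu\circ\Theta$ is again such a sum. This gives the required approximation in $C$. For decomposition rank, rescale slightly to restore contractivity. ∎

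Both dimensions are unchanged on passing to a full hereditary subalgebra ([WZ2, Corollary 2.8], [KW, Section 3]). The following therefore completes the proof of (5).

**Proposition 3.4.** *The algebra $A^\alpha$ is isomorphic to a full corner of $A\rtimes_\alpha G$.*

*Proof.* Let $e$ be the projection onto the constants in $L^2(G)$. The corner of $A\rtimes_\alpha G$ cut down by $1\otimes e$ is $A^\alpha\otimes e$. Since $A^\alpha$ contains an approximate unit for $A$, this corner generates $A\otimes\mathcal K(L^2(G))$ as an ideal.

Thus any $c\in A\rtimes_\alpha G$ is within $\varepsilon$ of a finite sum $\sum_ky_ka_kz_k$, with $a_k\in A^\alpha\otimes e$ and $y_k,z_k\in A\otimes\mathcal K(L^2(G))$. As $c$ is invariant, it is also within $\varepsilon$ of $\sum_{j,k}y_k^{[j]}a_kz_k^{[j]}$, formed with respect to $\alpha\otimes\mathrm{Ad}\lambda$. Applying $\rho_\nu\otimes\mathrm{id}$ shows that $c$ lies in the closed ideal of $A\rtimes_\alpha G$ generated by the corner. ∎

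We turn to (6). Call a tuple $(x_i)$ over $P^+$ *unimodular* if $\sum_ix_i^*x_i$ is invertible. This is an open condition. We have $\mathrm{sr}(P)\le r$ when the unimodular $r$-tuples are dense, and $\mathrm{RR}(P)\le r$ when the unimodular ones are dense among self-adjoint $(r+1)$-tuples. By [NOP, Corollary 1.12 and Theorem 1.13], for compact $Y$,
$$\mathrm{sr}(C(Y,A))\le\mathrm{sr}(A)+\dim Y,\qquad\mathrm{RR}(C(Y,A))\le\mathrm{RR}(A)+\dim Y.$$
Together with Lemma 1.3(a), the next result proves (6). Its first half is the pullback estimate of Brown and Pedersen [BP2].

**Proposition 3.5.** *We have $\mathrm{sr}(C)\le\mathrm{sr}(B)\le\max_j\mathrm{sr}(C(Y_j,A))$, and likewise for real rank.*

*Proof.* Consider tuples of a fixed length, self-adjoint in the case of real rank, and suppose that the unimodular ones are dense over each $C(Y_j,A)^+$. The surjections $B^+\to C(Y_j,A)^+$ are open, also on self-adjoint parts. So the tuples over $B^+$ with unimodular image in $C(Y_j,A)^+$ form a dense open set. The intersection of these $d+1$ sets is dense, and it consists of unimodular tuples because $B^+$ embeds unitally in $\bigoplus_jC(Y_j,A)^+$.

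Given a tuple over $C^+$, approximate it by a unimodular tuple over $B^+$. For large $\nu$, the unital extension of $\rho_\nu$ sends the latter to a unimodular tuple over $C^+$ which still approximates the given one. ∎

The following lemma was used in the reduction to fixed point algebras. Its proof adapts the Schur complement argument for real rank zero in [BP1].

**Lemma 3.6.** *For every $C^*$-algebra $P$ and separable Hilbert space $\mathcal H$, we have $\mathrm{RR}(P\otimes\mathcal K(\mathcal H))\le\mathrm{RR}(P)$.*

*Proof.* Real rank does not increase on passing to ideals [E] or inductive limits. So it suffices to treat $M_n(P)$ with $P$ unital, and we use induction on $n$. Let $r=\mathrm{RR}(P)$, and consider self-adjoint matrices
$$x_i=\begin{pmatrix}a_i&b_i\\ b_i^*&c_i\end{pmatrix},\qquad a_i\in M_{n-1}(P),\quad c_i\in P,\quad 0\le i\le r.$$
Perturb the $a_i$ so that $h=\sum_ia_i^2$ is invertible, and let $v$ be the column with entries $-h^{-1}\sum_ia_ib_i$ and $1$. Each $v^*x_iv$ is $c_i$ plus a self-adjoint term not involving $c_0,\dots,c_r$. We can thus perturb the $c_i$ to make $(v^*x_iv)_i$ unimodular.

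Suppose that, in some representation of $P$, every $x_i$ kills a vector $(\xi,\eta)$. The equations $a_i\xi+b_i\eta=0$ give $(\xi,\eta)=v\eta$. Then $v^*x_iv\eta=0$ for all $i$, so $\eta=0$ and $\xi=0$. Hence no state vanishes on $\sum_ix_i^2$, which is therefore invertible. ∎

**Remark 3.7.** Theorem 3.17 of [GHS] also lists the inequalities $\mathrm{sr}(A\rtimes_\alpha G)\le\mathrm{sr}(A^\alpha)$ and $\mathrm{RR}(A\rtimes_\alpha G)\le\mathrm{RR}(A^\alpha)$, as a step towards bounding the ranks of the crossed product. We have bounded those ranks directly.

For infinite $G$, the inequalities follow from the above. The proof of Proposition 3.2, applied to $A\otimes\mathcal K(L^2(G))$, shows that $A\rtimes_\alpha G$ is a directed union of separable stable subalgebras. So it has stable rank at most $2$ and real rank at most $1$, while stable rank one and real rank zero are Morita invariant. For finite $G$, the Morita equivalence invoked in [GHS] does not by itself compare the ranks, and we do not claim these inequalities.

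## 4. Comparison

It remains to prove (7). The inclusion $C\subseteq B$ induces an order embedding of Cuntz semigroups: after tensoring with $\mathcal K$, one applies $\rho_\nu$ to a relation $f^*bf\approx a$.

Throughout this section, $A$ has no $K_1$-obstructions. A hereditary subalgebra $H\subseteq A$ then has stable rank one, and it has trivial $K_1$ because it is Morita equivalent to an ideal. For algebras of stable rank one, the invertible group modulo its identity component is $K_1$ [R, Theorem 2.10]. Hence:

$$\text{the invertible elements of }H^+\text{ form a dense connected set.}\tag{4.1}$$

The following is well known; compare [CES].

**Lemma 4.1.** *Let $b\in A_+$, put $H=\overline{bAb}$, and let $y,y'\in\overline{bA}$ satisfy $y^*y=y'^*y'$. For every $\delta>0$ there is a path of unitaries $u(t)\in H^+$ with $u(0)=1$ and $\|u(1)y-y'\|<\delta$.*

*Proof.* Write $y=v|y|$ and $y'=v'|y|$ in $A^{**}$. The element $z=v'|y|v^*$ lies in $H$, being the norm limit of $y'|y|(|y|^2+1/n)^{-1}y^*$. The unitary part $u$ of an invertible element close to $z$ satisfies $\|u|z|-z\|<\delta$. Multiply on the right by $v$, using $|z|v=y$ and $zv=y'$. By (4.1), $u$ is connected to $1$. ∎

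**Proposition 4.2.** *If $\dim G=0$ and $d\le1$, then $\mathrm{Cu}(C)\to\mathrm{Cu}(A)$ is an order embedding. In particular, almost unperforation passes from $\mathrm{Cu}(A)$ to $\mathrm{Cu}(C)$.*

*Proof.* We may take $d=1$. After tensoring with $\mathcal K$, consider positive contractions $a,b\in C$ with $a\precsim b$ in $A$. Given $\varepsilon>0$, choose $y\in\overline{bA}$ with $y^*y=(a-\varepsilon)_+$.

Let $\delta>0$. Lemma 4.1 applies to $y$ and $\alpha_g(y)$ for each $g\in G$. Since $G$ is totally disconnected, the resulting paths $u_g(t)$ can be chosen locally constant in $g$. Put
$$w(t,g)=u_g(t)y+t\big(\alpha_g(y)-u_g(1)y\big).$$
Then $w(0,g)=y$ and $w(1,g)=\alpha_g(y)$, so
$$f(t_0g_0,t_1g_1)=\alpha_{g_0}\big(w(t_1,g_0^{-1}g_1)\big)$$
is a well-defined element of $B$. It satisfies $\|f^*f-(a-\varepsilon)_+\|\le2\delta+\delta^2$. It takes values in $\overline{bA}$, so $f^*b^{1/k}f\to f^*f$.

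As $\delta$ is arbitrary, $(a-\varepsilon)_+\precsim b$ in $B$, and hence in $C$. Thus $a\precsim b$ in $C$. ∎

This completes the proof of Theorem A, apart from the case of (7) that the argument of [GHS] does not cover. For that case we need one more lemma.

**Lemma 4.3.** *If $\dim G>0$, then no quotient of $A$ has a nonzero elementary ideal.*

*Proof.* Otherwise $A$ has an irreducible representation $\pi$ whose range contains the compact operators. Since $\dim G>0$, there is a nontrivial one-parameter subgroup $s\mapsto g_s$. Put $\pi_s=\pi\circ\alpha_{g_s}$.

Lift a rank one projection to a positive contraction in $A$, and apply to it a continuous function which is $0$ on $[0,1/3]$ and $1$ on $[2/3,1]$. This gives $e\in A_+$ such that $p_s=\pi_s(e)$ is a rank one projection for all $s$ in a compact interval $J$ around $0$. Define states $\omega_s$ on $A$ by $p_s\pi_s(b)p_s=\omega_s(b)p_s$.

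**Claim:** $\omega_s$ does not depend on $s\in J$.

The functions $s\mapsto\omega_s(b)$ form a unital $C^*$-subalgebra $P\subseteq C(J)$, isomorphic to a corner of the image of $A$ under $(\pi_s)_{s\in J}$. If the claim fails, $P$ contains a function $k$ with range $[0,1]$. Choose $s_0,s_1$ with $k(s_0)=0$ and $k(s_1)=1$, and let $P_0$ be the ideal of functions in $P$ vanishing on $k^{-1}(\{0,1\})$.

Then $P_0$ is a quotient of a hereditary subalgebra of $A$, so the invertible group of $P_0^+$ is connected by (4.1). Every element of this group takes equal values at $s_0$ and $s_1$, and so has a winding number between these points. For $e^{2\pi ik}$ this number is nonzero, which is a contradiction. The claim follows.

Write $\omega=\omega_0$ and $p=p_0$, and fix $s\in J$ with $g=g_s\ne1$. Choose $c\in A$ such that $\pi(c)$ maps a unit vector in the range of $p$ to one in the range of $p_s$. By the claim,
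$$\omega(b)=\omega(c^*\alpha_g(b)c)\qquad(b\in A).\tag{4.2}$$

Pass to a universal subnet of $(\rho_\nu)$. For $q\in C(X)$, the operators $T_\nu(q)=\pi(\rho_\nu(q\otimes e))$ asymptotically commute with $p=\pi(e)$. Hence $pT_\nu(q)\to\chi(q)p$ in norm for some scalar $\chi(q)$. For $b\in A$, it follows that
$$\lim_\nu p\,\pi(\rho_\nu(q\otimes b))=\lim_\nu p\,\pi(\rho_\nu(q\otimes eb))=\lim_\nu pT_\nu(q)\pi(b)=\chi(q)\,p\,\pi(b).$$
Applying this to $qq'\otimes e^2$ shows that the unital linear map $\chi$ is multiplicative. So $\chi$ is evaluation at some $x\in X$, and $\omega(\rho_\nu(f))\to\omega(f(x))$ for all $f\in C(X,A)$. Using (4.2) twice,
$$\omega(f(x))=\lim_\nu\omega\big(\rho_\nu(c^*\gamma_g(f)c)\big)=\omega\big(c^*\alpha_g(f(g^{-1}x))c\big)=\omega(f(g^{-1}x)).$$
Thus $g^{-1}x=x$, contradicting freeness. ∎

Recall that an algebra is *pure* if its Cuntz semigroup is almost unperforated and almost divisible. We use the following results.

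- An algebra of stable rank one with almost unperforated Cuntz semigroup is pure if none of its quotients has a nonzero elementary ideal [APTV, Theorem A and Section 3].
- If $P$ is pure and has stable rank one, then $C(Y,P)$ is pure for every compact metrizable $Y$ [SV, Theorem A].
- For an ideal $I\subseteq P$, the algebra $P$ is pure if and only if $I$ and $P/I$ are pure [PTV, Theorem A].

**Proposition 4.4.** *If $\dim G>0$ and $\mathrm{Cu}(A)$ is almost unperforated, then so is $\mathrm{Cu}(C)$.*

*Proof.* By Lemma 4.3, $A$ is pure. Hence so is each $C(Y_j,A)$, and so is its ideal $C_0(U_j,A)$. By Lemma 1.3(b), $B$ is pure. Finally, $\mathrm{Cu}(C)\to\mathrm{Cu}(B)$ is an order embedding. ∎

**Remark 4.5.** Proposition 4.4 holds for every finite $d$. Theorem 3.24 of [GHS] asserts the order embedding of Proposition 4.2 for all compact groups. As noted in the introduction, its proof requires $\dim G=0$, and we do not claim the order embedding beyond that case.
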